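\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the stationary measures of the voter model\\ in general dynamic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the voter model, with or without stirring, when neighbors interact at the times of a stationary family of point processes attached to the edges of a Cayley graph. If these processes are independent, or finitely dependent, we prove that their law does not affect the coexistence of opinions. On a recurrent graph the only extremal equilibria are the two consensus states. On a transient graph there is exactly one for each space-time harmonic function with values in $[0,1]$; on $\Z^d$ with $d\ge3$ they form a one-parameter family. We assume no Markov property, reversibility, mixing in time or moment bound. For dependent environments we prove the same dichotomy and give criteria for each side. Two examples show that neither finite dependence nor stationarity in time can be dropped from the first result. The proofs use energy estimates for products of averaging operators in place of regeneration times.
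\end{abstract}

\section{Introduction}

In the voter model on a graph $G=(V,E)$, every vertex holds one of the opinions 0 and 1, and at the rings of a Poisson clock it replaces this opinion by that of a random neighbor. The model goes back to Clifford and Sudbury \cite{CS} and Holley and Liggett \cite{HL}; see \cite[Chapter V]{Lig}. Its stationary measures on $\Z^d$ depend on the dimension. For $d\le2$ they are the mixtures of the two consensus states, while for $d\ge3$ there is an extremal one for every density $\alpha\in[0,1]$.

Astoquillca \cite{Ast} showed that this picture survives when neighbors may also exchange their opinions, and when opinions travel only along the open edges of a dynamical percolation. In the second case the proof uses regeneration times, which exist because every edge forgets its state at an exponential time. It is natural to ask whether the picture depends on this lack of memory. An edge could stay silent for long periods and then act in bursts, it could follow a periodic timetable, or it could remember its past forever. We show that, as long as distant edges are independent, none of this matters.

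Let $G$ be a Cayley graph of an infinite, finitely generated group $\Gamma$, with degree $D$ and identity $o$. A \textbf{schedule} assigns to each edge two locally finite subsets of $\R$, its \textbf{copying contacts} and its \textbf{stirring contacts}. A fair coin is tossed at each contact. At a copying contact, the coin decides which endpoint adopts the opinion of the other. At a stirring contact, it decides whether the endpoints exchange their opinions.

An \textbf{environment} is a random schedule whose law is invariant under $\Gamma$ and under time shifts. We always assume that, almost surely, every edge has a copying contact and no vertex takes part in two contacts at the same time. We write $\omega$ for a point of the underlying probability space, on which $\Gamma\times\R$ acts and which may carry more information than the schedule. The environment is \textbf{finitely dependent} if, for some $r$, the schedules of any two sets of edges at distance greater than $r$ are independent.

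For a fixed schedule, the role of stationary measures is played by \textbf{equilibria}. These are the families $(\mu_t)_{t\in\R}$ of probability measures on $\{0,1\}^V$ such that, for all $s\le t$, the process started at time $s$ from $\mu_s$ has law $\mu_t$ at time $t$. They form a convex set. The expected opinions follow a simple rule: at each contact, the values at the two endpoints are replaced by their mean. We denote by $\cH(\omega)$ the set of \textbf{harmonic functions}, that is, of families $(h_t)_{t\in\R}$ of functions $h_t:V\to[0,1]$ that evolve by this rule. A \textbf{random walk} in the schedule runs backwards in time and, at each contact on an edge incident to its position, crosses that edge with probability $1/2$. Consider the following two properties of a schedule.
\begin{itemize}
\item[\textbf{(A)}] Two independent random walks almost surely meet at arbitrarily remote times. The only extremal equilibria are the two consensus states.
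\item[\textbf{(B)}] Two independent random walks are almost surely apart at all sufficiently remote times. For each $h\in\cH(\omega)$, the process started at time $s$ from the product measure with marginals $h_s$ converges, as $s\to-\infty$, to an equilibrium $\mu^h$. The map $h\mapsto\mu^h$ is a bijection onto the set of extremal equilibria, and every equilibrium is a mixture of these in a unique way.
\end{itemize}

\begin{theorem}\label{thm:main}
In every finitely dependent environment, \emph{\textbf{(A)}} holds almost surely if $G$ is recurrent, and \emph{\textbf{(B)}} holds almost surely if $G$ is transient.
\end{theorem}

In particular, the edges may carry independent copies of an arbitrary stationary point process that is almost surely nonempty. The number of contacts per unit of time and the waiting time for the next contact may both have arbitrarily heavy tails.

For dependent environments we need to control the spread of information over short times. We use the following condition.
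\begin{itemize}
\item[\textbf{(F)}] For some $\tau>0$, the size of the cluster of $o$ in the graph of edges having a contact in $(0,\tau]$ has finite moments of all orders.
\end{itemize}
It holds in every finitely dependent environment (Section \ref{sec:proofmain}). By comparison with subcritical percolation, it also holds whenever the contacts are conditionally Poisson with bounded random rates. Given $T>0$ and $M\in\N$, let $G_{T,M}$ be the graph of those edges that have a contact in $(0,T]$ and whose endpoints each take part in at most $M$ contacts in $(0,T]$.

\begin{theorem}\label{thm:general}
In every environment satisfying \emph{\textbf{(F)}}, almost surely exactly one of \emph{\textbf{(A)}} and \emph{\textbf{(B)}} holds. Moreover,
\begin{enumerate}
\item if $G$ is recurrent, then \emph{\textbf{(A)}} holds almost surely;
\item if $G$ is transient and, for each edge, the time of its first contact after time $0$ has a finite moment of some order $q>2$, then \emph{\textbf{(B)}} holds almost surely;
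\item for all $T$ and $M$, \emph{\textbf{(B)}} holds almost surely on the event that $G_{T,M}$ has a transient component.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:liouville}
If \emph{\textbf{(F)}} holds and $G$ has subexponential growth, then almost surely every element of $\cH(\omega)$ is constant.
\end{proposition}

Thus, in any finitely dependent environment on $\Z^d$, the extremal equilibria are the consensus states if $d\le2$, and are $\{\mu^\alpha:\alpha\in[0,1]\}$ if $d\ge3$. For Markov environments this gives a statement about stationary measures in the usual sense.

\begin{corollary}\label{cor:markov}
Let $G$ have subexponential growth. Let $(\zeta_t)$ be a stationary Markov process with $\Gamma$-invariant law and marginal $\pi$. Given $(\zeta_t)$, let the contacts be independent Poisson processes whose rates are equivariant functions of the current state $\zeta_t$. Assume that this defines an environment that satisfies \emph{\textbf{(F)}} and is ergodic under time shifts. Consider the stationary measures of the pair formed by the opinions and $\zeta_t$ whose second marginal is $\pi$. In case \emph{\textbf{(A)}}, the extremal ones are the products of a consensus state and $\pi$. In case \emph{\textbf{(B)}}, they are the distinct laws $\nu_\alpha$, $\alpha\in[0,1]$, obtained by drawing the opinions at time $0$ from $\mu^\alpha_0$.
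\end{corollary}

On such graphs, this includes the voter model with stirring and the voter model of range one on dynamical percolation from \cite{Ast}. By part 2 of Theorem \ref{thm:general}, it also applies to dependent edge dynamics in which closed edges open at a rate bounded below, such as the heat-bath dynamics of a random-cluster model in a time-ergodic, $\Gamma$-invariant state.

Finally, both assumptions of Theorem \ref{thm:main} are needed.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item For every $d\ge3$, there is an environment on $\Z^d$ that satisfies \emph{\textbf{(F)}} and in which \emph{\textbf{(A)}} holds almost surely.
\item There is a random schedule on $\Z^2$, not stationary in time, in which the edges are independent and identically distributed, every edge has copying contacts at arbitrarily remote times, and almost surely some equilibrium is not a mixture of the consensus states.
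\end{enumerate}
\end{theorem}

Two features of the model are used throughout: the coins are fair, and the schedule does not depend on them. We do not treat environments that react to the opinions. Nor do we treat the rule of range $R\ge2$ in \cite{Ast}, which need not be symmetric in the two voters.

\subsection{Related work}
The closest results are those of \cite{Ast} and of Halberstam and Hutchcroft \cite{HH}. The latter prove that two walks in a stationary dynamic conductance environment on $\Z^2$ collide infinitely often, and deduce consensus. They assume either that the environment is a strongly reversible Markov process with a second moment, or that the walk satisfies an invariance principle or a weaker diffusive estimate. Invariance principles for bounded rates that may vanish were proved by Biskup and Rodriguez \cite{BR}, under a high moment condition on waiting times.

In static environments, Hutchcroft and Peres \cite{HP} proved that walks on recurrent unimodular networks collide infinitely often; see also \cite{AM}. Pemantle and Peres \cite{PP} related transience under arbitrary independent conductances to transience of percolation clusters, and our deduction of Theorem \ref{thm:main} from Theorem \ref{thm:general} follows their idea. Opinion models with non-Poissonian contact times have been studied in the literature on temporal networks, for instance in \cite{TM,CP}.

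Several of our tools are adapted from earlier work. The comparison of lineages with independent walks is the classical one of \cite{HL,Lig}, also used in \cite{Ast}. Mass transport was applied to collisions in \cite{HP,HH}. Proposition \ref{prop:liouville} is proved by the entropy method \cite{KV,BDKY}. The capacity estimates are in the spirit of the Dirichlet principle for non-reversible chains \cite{GL}. Lemma \ref{lem:averaging} is related to the inequalities for products of projections studied in \cite{KKM}; what matters here is that its constant is polynomial in the number of sites and does not depend on the number of contacts.

\subsection{Organization}
Section \ref{sec:background} sets up duality. Section \ref{sec:collisions} proves a zero--one law for collisions. In Section \ref{sec:characterization} we characterize the equilibria and prove Proposition \ref{prop:liouville} and Corollary \ref{cor:markov}. Section \ref{sec:criteria} contains the energy estimates and completes the proofs of Theorems \ref{thm:main} and \ref{thm:general}. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}.

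\section{Background on the model}\label{sec:background}
We write $\Prob$ and $\E$ for the law of the environment, and $\bE$ for expectation over the coins with $\omega$ fixed. The environment seen from time $t$ is $\theta_t\omega$. A function $F(\omega;x,y)$ is \textbf{equivariant} if $F(\gamma\omega;\gamma x,\gamma y)=F(\omega;x,y)$ for all $\gamma\in\Gamma$. For such $F\ge0$, invariance gives the mass transport identity
\begin{equation}\label{eq:mtp}
\E\sum_y F(\omega;o,y)=\E\sum_x F(\omega;x,o).
\end{equation}
A nonempty stationary point process is unbounded in both directions, so every edge has copying contacts at arbitrarily large positive and negative times.

We assume \textbf{(F)} from now on, and rescale time so that $\tau=1$. An interval $(n,n+1]$ with $n\in\Z$ is a \textbf{window}, and an edge is \textbf{active} in a window if it has a contact there. Let $K_n(x)$ be the cluster of $x$ in the graph of edges active in $(n,n+1]$, and let $K=K_0(o)$. All these clusters are finite and carry finitely many contacts. The process is therefore well defined, window by window. Equilibria and harmonic functions are determined by their values at integer times, and we only use such times unless stated otherwise.

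The \textbf{lineage} of $(x,t)$ is obtained by tracing the opinion of $x$ at time $t$ backwards through the contacts. It is a random walk in the schedule. Let $P_{s,t}(x,y)$ be the probability that it is at $y$ at time $s\le t$. Then $P_{s,t}f$ is obtained from $f$ by averaging the two endpoint values at each contact in $(s,t]$, in chronological order. In particular, $P_{s,t}$ is doubly stochastic, and $h\in\cH(\omega)$ means $h_t=P_{s,t}h_s$.

For a measure $\mu$ on $\{0,1\}^V$ and a finite set $S\subset V$, put $\widehat\mu(S)=\mu(\eta\equiv1\text{ on }S)$. Let $S_s$ be the set of positions at time $s$ of the lineages started from $S$ at time $t$. If the process has laws $\mu_s$ and $\mu_t$ at these times, then
\begin{equation}\label{eq:duality}
\widehat\mu_t(S)=\bE_{S,t}\big[\widehat\mu_s(S_s)\big].
\end{equation}

Two lineages, or two walks, have an \textbf{encounter} at time $n$ if their positions at time $n$ lie in the same cluster of the window $(n-1,n]$. Different clusters use different coins. Hence lineages move as independent random walks until their first encounter.

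\section{Collisions of random walks}\label{sec:collisions}

\begin{proposition}\label{prop:dichotomy}
For almost every $\omega$, one of the following holds for all starting points and times.
\begin{enumerate}
\item[(a)] Almost surely, two independent walks are at the same site at infinitely many integer times, and two lineages coalesce.
\item[(b)] Almost surely, two independent walks have finitely many encounters, and two lineages have finitely many encounters while they are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two Markov chains. The \emph{independent pair} consists of two independent walks. The \emph{exclusion pair} consists of two particles at distinct sites, moving backwards in time; at every contact, of either kind, the contents of the two endpoints are exchanged with probability $1/2$. Two lineages have the law of the exclusion pair until they occupy the two ends of an edge at one of its copying contacts, and at that moment they coalesce.

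Let $Z_n$ be the position at time $-n$ of either pair. Its transition matrices are doubly stochastic. In each window, the pair stays put with positive probability, and any move along a single active edge has positive probability. Since $G$ is connected and every edge is active at some time, the transitions of positive probability, taken without orientation, connect all states $(z,n)$.\\[-.3cm]

\noindent\textbf{Step 1: Recurrence.} Extend $(Z_n)$ to negative $n$ using the transposed matrices, with the two halves independent given $(\omega,Z_0)$. Let $\mathbf m$ be the $\sigma$-finite measure on trajectories obtained by taking $\omega$ with law $\Prob$ and $Z_0=(o,y)$ with $y$ under counting measure. Let $\Theta$ advance the trajectory by one step and translate it so that the first coordinate is again at $o$. By stationarity, double stochasticity and \eqref{eq:mtp}, the invertible map $\Theta$ preserves $\mathbf m$.

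Let $B$ be the set of trajectories with an encounter at time 0, so that $\mathbf m(B)\le\E|K|<\infty$. Let $B'$ be any measurable set determined by $(\omega,Z_0)$. We claim that
\begin{equation}\label{eq:recurrence}
\begin{gathered}
\text{almost every trajectory that visits $B$ infinitely often and $B'$ at least once}\\
\text{visits $B'$ infinitely often in both directions.}
\end{gathered}
\end{equation}
Indeed, let $L$ be the set of trajectories whose last visit to $B'$ is at step 0. The sets $\Theta^nL$ are disjoint, so
\[
\int_L\sum_{n\in\Z}\mathbf 1_B\circ\Theta^n\,\mathrm d\mathbf m=\sum_{n\in\Z}\mathbf m(B\cap\Theta^nL)\le\mathbf m(B).
\]
Thus almost every trajectory with a last visit to $B'$ visits $B$ finitely often. The same argument applies to first visits.\\[-.3cm]

\noindent\textbf{Step 2: A zero--one law.} Let $I(B')$ be the event that the trajectory visits $B$ infinitely often and $B'$ at least once. By \eqref{eq:recurrence}, applied to $B$ and to $B'$, it coincides almost everywhere with the event that both sets are visited infinitely often for $n\ge0$, and also with the same event for $n\le0$. These two events are independent given $(\omega,Z_0)$. So for almost every $\omega$, the probability of $I(B')$ from each state $(z,n)$ is 0 or 1. By the Markov property, it takes equal values at the two ends of a transition of positive probability. Hence it does not depend on the state.

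Call the pair \emph{conservative} in $\omega$ if $I(B)$ has probability one. Otherwise it almost surely has finitely many encounters. If the pair is conservative and some state belongs to $B'$, then $I(B')$ has probability one from that state. Hence $B'$ is visited infinitely often from every state.\\[-.3cm]

\noindent\textbf{Step 3: Conclusion.} If one pair is not conservative, then from some state it has no encounter at all with positive probability. The two pairs have the same law until the first encounter, so the other pair is not conservative either. In this case (b) holds.

Suppose both are conservative. Taking for $B'$ the diagonal gives the first assertion of (a). For the second, let $B'_j$ be the set of states from which, with probability at least $1/j$, the exclusion pair occupies the two ends of an edge at one of its copying contacts during the next window. Some state belongs to some $B'_j$, so this set is visited infinitely often. By the conditional Borel--Cantelli lemma, such a contact occurs almost surely.
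\end{proof}

\section{Characterization of the equilibria}\label{sec:characterization}

\begin{proposition}\label{prop:char}
Alternative (a) of Proposition \ref{prop:dichotomy} implies \emph{\textbf{(A)}}, and alternative (b) implies \emph{\textbf{(B)}}.
\end{proposition}

Since \textbf{(A)} and \textbf{(B)} exclude each other, this proves the first assertion of Theorem \ref{thm:general}.

\begin{proof}
In any equilibrium, the probability that $x$ and $y$ disagree at time $t$ is at most the probability that their lineages have not coalesced by time $s$. Under (a), this tends to 0 as $s\to-\infty$, which gives \textbf{(A)}.

Assume (b). For a tuple $\bx=(x_1,\dots,x_k)$, let $\{\bx\}$ be the set of its entries. Let $\bX_s$ be the positions at time $s$ of independent walks started from $\bx$ at time $t$, and let $g_t(\bx)$ be the probability that some two of them ever have an encounter. For a set $S$, we define $g_t(S)$ by listing its elements. Let $\Phi$ be a function of sets and $\Psi$ a function of tuples, both with values in $[0,1]$, that agree when the entries are distinct. Coupling lineages and walks until the first encounter gives
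\begin{equation}\label{eq:coupling}
\big|\bE_{\{\bx\},t}[\Phi(S_s)]-\bE_{\bx,t}[\Psi(\bX_s)]\big|\le g_t(\bx).
\end{equation}
By the Markov property, (b) and a union bound over pairs,
\begin{equation}\label{eq:gzero}
\lim_{s\to-\infty}\bE_{\bx,t}[g_s(\bX_s)]=\lim_{s\to-\infty}\bE_{S,t}[g_s(S_s)]=0.
\end{equation}
For $h\in\cH(\omega)$, write $h_t(\bx)=\prod_ih_t(x_i)$, and define $h_t(S)$ similarly. Note that $h_t(\bx)=\bE_{\bx,t}[h_s(\bX_s)]$.\\[-.3cm]

\noindent\textbf{Step 1: Construction of $\mu^h$.} Let $\mu^{h,s}_t$ be the law at time $t$ of the process started at time $s$ from the product measure with marginals $h_s$. By \eqref{eq:duality} and \eqref{eq:coupling}, we have $|\widehat\mu^{h,s}_t(\{\bx\})-h_t(\bx)|\le g_t(\bx)$. Using \eqref{eq:duality} again, for $s'\le s\le t$,
\[
\big|\widehat\mu^{h,s'}_t(S)-\widehat\mu^{h,s}_t(S)\big|\le\bE_{S,t}[g_s(S_s)].
\]
By \eqref{eq:gzero}, the limit $\mu^h_t$ exists, uniformly in $h$. It is therefore continuous in $h$ for the product topology. It is an equilibrium by \eqref{eq:duality}, and
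\begin{equation}\label{eq:muh}
\big|\widehat\mu^h_t(\{\bx\})-h_t(\bx)\big|\le g_t(\bx).
\end{equation}

\noindent\textbf{Step 2: Every equilibrium is a mixture.} Let $\mu$ be an equilibrium and let $\eta_s$ have law $\mu_s$. Let $\gamma_s$ be the law of the family that equals $P_{s,t}\eta_s$ for $t\ge s$ and equals $\eta_s$ for $t<s$. For $t\ge s$,
\[
\int h_t(\bx)\,\gamma_s(\mathrm dh)=\bE_{\bx,t}\big[\widehat\mu_s(\{\bX_s\})\big],
\]
which is within $g_t(\bx)$ of $\widehat\mu_t(\{\bx\})$ by \eqref{eq:duality} and \eqref{eq:coupling}. By compactness, $\gamma_s$ has a subsequential limit $\gamma$ as $s\to-\infty$, and $\gamma$ is supported on $\cH(\omega)$. Put $\mu'=\int\mu^h\,\gamma(\mathrm dh)$. By \eqref{eq:muh}, $|\widehat\mu_s(S)-\widehat\mu'_s(S)|\le2g_s(S)$ for all $s$ and $S$. Both families satisfy \eqref{eq:duality}, so
\[
|\widehat\mu_t(S)-\widehat\mu'_t(S)|\le2\,\bE_{S,t}[g_s(S_s)]\xrightarrow{s\to-\infty}0.
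\]

\noindent\textbf{Step 3: Uniqueness.} If $\mu=\int\mu^h\,\gamma(\mathrm dh)$, then \eqref{eq:muh} and \eqref{eq:gzero} give
\begin{equation}\label{eq:moments}
\int h_t(\bx)\,\gamma(\mathrm dh)=\lim_{s\to-\infty}\bE_{\bx,t}\big[\widehat\mu_s(\{\bX_s\})\big].
\end{equation}
So $\mu$ determines all moments of $h_t$, and hence its law, for every $t$. As $h_t$ determines $h$ at all later times, $\mu$ determines $\gamma$. Thus $\gamma\mapsto\mu$ is an affine bijection, and the extremal equilibria correspond to the Dirac masses.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Let $H_n$ be the expected Shannon entropy of $P_{-n,0}(o,\cdot)$. By \eqref{eq:mtp} and double stochasticity, the environment seen from a walk at integer times has law $\Prob$. So the expected distance traveled in $n$ windows is at most $n\E|K|$. Comparing with the probability measure proportional to $e^{-\epsilon\,\mathrm{dist}(o,x)}$, we get, for every $\epsilon>0$,
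\[
H_n\le\log\sum_xe^{-\epsilon\,\mathrm{dist}(o,x)}+\epsilon n\,\E|K|.
\]
The sum is finite by subexponential growth, so $H_n=o(n)$. The same stationarity gives
\[
H_n-H_{n-1}=\E\sum_yP_{-1,0}(o,y)\,\mathrm{KL}\big(P_{-n,-1}(y,\cdot)\,\big\|\,P_{-n,0}(o,\cdot)\big),
\]
where KL is relative entropy. Hence the sum inside the expectation tends to 0 almost surely along a subsequence. By Pinsker's inequality, almost surely every $h\in\cH(\omega)$ satisfies $h_{-1}(y)=h_0(o)$ whenever $P_{-1,0}(o,y)>0$. This includes $y=o$ and every $y$ joined to $o$ by an edge active in $(-1,0]$. By stationarity the same holds at every vertex and in every window, so $h$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
By ergodicity, one of \textbf{(A)} and \textbf{(B)} has probability one. Assume \textbf{(B)}; the other case is the same, with $\alpha\in\{0,1\}$. The equilibrium $\mu^\alpha$ is equivariant under time shifts, and $\mu^\alpha_0$ depends only on the past of the environment. So $\nu_\alpha$ is stationary.

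Conversely, let $\nu$ be stationary with second marginal $\pi$. Extend it to a stationary process indexed by $\R$, which includes the contacts and the coins. The coins after time $s$ are independent of $\omega$ and of the opinions at time $s$. Hence the conditional laws of the opinions given $\omega$ form an equilibrium. By \textbf{(B)} and Proposition \ref{prop:liouville}, it equals $\int\mu^\alpha\,\gamma_\omega(\mathrm d\alpha)$ for a unique $\gamma_\omega$, which is measurable in $\omega$ by \eqref{eq:moments}. Uniqueness makes $\gamma_\omega$ invariant under time shifts, so it is a deterministic measure $\gamma$. Then $\nu=\int\nu_\alpha\,\gamma(\mathrm d\alpha)$. The extended process depends affinely on $\nu$ and determines $\gamma$, so this representation is unique.
\end{proof}

\section{Criteria for consensus and coexistence}\label{sec:criteria}

\subsection{Products of averagings}
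When two values are replaced by their mean, we call their distance just before this operation the \textbf{gap}. The operation lowers the squared $\ell^2$ norm by half the squared gap. The next lemma bounds the total change of a function in terms of this loss.

\begin{lemma}\label{lem:averaging}
Let $f_0$ be a real function on a set of $k$ sites. For $1\le i\le m$, let $f_i$ be obtained from $f_{i-1}$ by replacing the values at two sites by their mean. Put $\Delta=\|f_0\|_2^2-\|f_m\|_2^2$. Then, for all $i$ and $x$,
\begin{equation}\label{eq:move}
|f_i(x)-f_0(x)|^2\le\tfrac92k^2\Delta.
\end{equation}
If the values at $x$ and $y$ are averaged at some step, then $|f_0(x)-f_0(y)|\le6k\sqrt\Delta$.
\end{lemma}

\begin{proof}
By symmetry, assume $\delta=f_i(x)-f_0(x)>0$. The interval $(f_0(x),f_i(x))$ contains an interval $(a,b)$ of length $\ell\ge\delta/k$ in which $f_0$ takes no value. It suffices to show that $\Delta\ge2\ell^2/9$. Let $J$ be the closed middle third of $(a,b)$.

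If the value at $x$ never lies in $J$, then some step moves it by more than $\ell/3$. That step has a gap larger than $2\ell/3$, and we are done.

Otherwise $f_j(x)=c\in J$ for some $j$. Put $N_j(v)=\sum_y(f_j(y)-v)_+$. Averaging preserves the sum of the values and does not increase this function, so
\[
N_0-N_j\ge0,\qquad\int_\R(N_0-N_j)(v)\,\mathrm dv=\tfrac12\big(\|f_0\|_2^2-\|f_j\|_2^2\big)\le\tfrac12\Delta.
\]
On $[a,b]$, the function $N_0$ is affine. So $N_0-N_j$ is concave there, and its slope drops by at least 1 at $c$. It therefore lies above the tent function that vanishes at $a$ and $b$ and whose slope drops by 1 at $c$. The integral of this tent is $(c-a)(b-c)/2\ge\ell^2/9$. This proves \eqref{eq:move}.

The last assertion follows from \eqref{eq:move}, since every gap is at most $\sqrt{2\Delta}$.
\end{proof}

\subsection{The capacity of the diagonal}
Let $\mathsf H$ be the Hilbert space of equivariant functions with
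\[
\|F\|^2=\E\sum_yF(\omega;o,y)^2=\E\sum_xF(\omega;x,o)^2<\infty.
\]
Let $P^{(1)}$ and $P^{(2)}$ be the contractions of $\mathsf H$ that apply $P_{0,1}$ to the first and to the second vertex variable. Let $UF(\omega;\cdot)=F(\theta_{-1}\omega;\cdot)$, which is unitary. The transition operator of the independent pair is $Q=UP^{(1)}P^{(2)}$. Define
\[
\cD_i(F)=\|F\|^2-\|P^{(i)}F\|^2,\qquad\cD(F)=\|F\|^2-\|QF\|^2=\cD_2(F)+\cD_1(P^{(2)}F).
\]
For a cluster $C$ of the window $(0,1]$, let $\Delta_C(F)$ be the loss of squared $\ell^2(C)$ norm when $P_{0,1}$ is applied to $F(\omega;o,\cdot)$. Then $\cD_2(F)=\E\sum_C\Delta_C(F)$, and \eqref{eq:move} gives
\begin{equation}\label{eq:cluster}
\sum_{y\in C}\big(P^{(2)}F-F\big)(\omega;o,y)^2\le\tfrac92|C|^3\Delta_C(F).
\end{equation}
The corresponding statements for $P^{(1)}$ hold with $F(\omega;\cdot,o)$.

Fix $\lambda\in(0,1)$. For two independent walks started at time 0, let $\sigma$ be the first $n\ge0$, and $\sigma^+$ the first $n\ge1$, such that they are at the same site at time $-n$. Put
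\[
u(\omega;x,y)=\bE_{x,y}[\lambda^\sigma],\qquad\kappa_\lambda=\E\big[1-\bE_{o,o}[\lambda^{\sigma^+}]\big].
\]
We have $u\in\mathsf H$, because $u\le\sum_n\lambda^nQ^n\mathbf 1_{\{x=y\}}$. As $\lambda\uparrow1$, $\kappa_\lambda$ decreases to the probability $\kappa$ that $\sigma^+=\infty$. By Proposition \ref{prop:dichotomy} and the Markov property,
\begin{equation}\label{eq:kappa}
\text{\textbf{(A)} holds almost surely if and only if }\kappa=0.
\end{equation}

The function $u-\lambda Qu$ vanishes off the diagonal, and its value at $(o,o)$ is $1-\bE_{o,o}[\lambda^{\sigma^+}]\in[0,1]$. Hence $\|u-\lambda Qu\|^2\le\kappa_\lambda$, and
\begin{equation}\label{eq:test}
\kappa_\lambda=\langle\phi,u-\lambda Qu\rangle\quad\text{for every $\phi\in\mathsf H$ equal to 1 on the diagonal.}
\end{equation}
Taking $\phi=u$ gives $\kappa_\lambda\ge\|u\|^2-\lambda\|u\|\|Qu\|$. The right-hand side is at least $\cD(u)/2$ and at least $(1-\lambda)\|u\|^2$. Therefore
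\begin{equation}\label{eq:energy}
\cD(u)\le2\kappa_\lambda,\qquad\|u-Qu\|\le\|u-\lambda Qu\|+(1-\lambda)\|u\|\le2\sqrt{\kappa_\lambda}.
\end{equation}

For $f:V\to\R$ and $e=\{x,y\}$, we write $\nabla_ef=|f(x)-f(y)|$ and $\cE(f)=\sum_e(\nabla_ef)^2$.

\subsection{Recurrent graphs}

\begin{lemma}\label{lem:upper}
Let $\phi$ be an equivariant function with values in $[0,1]$ that is symmetric in $x$ and $y$, invariant under time shifts, and equal to $1$ on the diagonal. Assume $\E\sum_y\phi(\omega;o,y)<\infty$. Then $\kappa\le18\beta(\phi)$, where
\[
\beta(\phi)=\E\sum_{e\text{ active in }(0,1]}|K_0(e)|^5\big(\nabla_e\phi(\omega;o,\cdot)\big)^2
\]
and $K_0(e)$ is the cluster containing $e$.
\end{lemma}

\begin{proof}
Choose a vertex $y_C$ in each cluster $C$ of $(0,1]$. Joining $y$ to $y_C$ by a path of active edges, we get
\[
\sum_{y\in C}\big(\phi(o,y)-\phi(o,y_C)\big)^2\le|C|^2\sum_{e\subset C\text{ active}}\big(\nabla_e\phi(o,\cdot)\big)^2.
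\]
For $F\in\mathsf H$, the function $(F-P^{(2)}F)(o,\cdot)$ sums to zero on each cluster. So in $\langle\phi,F-P^{(2)}F\rangle$ we may replace $\phi(o,y)$ by $\phi(o,y)-\phi(o,y_C)$ for $y\in C$. The Cauchy--Schwarz inequality and \eqref{eq:cluster} give
\[
|\langle\phi,F-P^{(i)}F\rangle|\le\big(\tfrac92\beta(\phi)\,\cD_i(F)\big)^{1/2}
\]
for $i=2$. The case $i=1$ follows by the symmetry of $\phi$. Since $U\phi=\phi$,
\[
\langle\phi,u-Qu\rangle=\langle\phi,u-P^{(2)}u\rangle+\langle\phi,P^{(2)}u-P^{(1)}P^{(2)}u\rangle\le\big(9\beta(\phi)\cD(u)\big)^{1/2}.
\]
By \eqref{eq:test}, \eqref{eq:energy} and $u\le1$,
\[
\kappa_\lambda=(1-\lambda)\langle\phi,u\rangle+\lambda\langle\phi,u-Qu\rangle\le(1-\lambda)\,\E\sum_y\phi(o,y)+\big(18\beta(\phi)\kappa_\lambda\big)^{1/2}.
\]
Now let $\lambda\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, part 1]
Let $\Pi$ be the transition matrix of simple random walk on $G$. For $\varrho\in(0,1)$, put $\mathsf g_\varrho=\sum_n\varrho^n\Pi^n$ and $\phi=\mathsf g_\varrho/\mathsf g_\varrho(o,o)$. This function satisfies the assumptions of Lemma \ref{lem:upper}. With $f=\phi(o,\cdot)\ge0$ and the inner product of $\ell^2(V)$,
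\[
\cE(f)=D\langle f,f-\Pi f\rangle\le D\langle f,f-\varrho\Pi f\rangle=D/\mathsf g_\varrho(o,o).
\]
Hence $\kappa\le18D\,\E[|K|^5]/\mathsf g_\varrho(o,o)$. By recurrence this tends to 0 as $\varrho\uparrow1$, and \eqref{eq:kappa} concludes the proof.
\end{proof}

\subsection{Transient graphs}
We use the Dirichlet principle \cite[Chapter 2]{LP} in the following form. If $G'$ is a subgraph of $G$ and $R(G')\in(0,\infty]$ is its effective resistance from $o$ to infinity, then
\begin{equation}\label{eq:dirichlet}
\sum_{e\in G'}(\nabla_ef)^2\ge1/R(G')\quad\text{for all $f\in\ell^2(V)$ with $f(o)=1$.}
\end{equation}
The event that \textbf{(A)} holds is invariant under $\Gamma\times\R$. If it has positive probability, conditioning on it gives an environment that still satisfies \textbf{(F)} and the moment assumption of part 2. So in both proofs below we may assume that \textbf{(A)} holds almost surely, that is, $\kappa_\lambda\to0$. Constants denoted by $c$ do not depend on $\lambda$.

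\begin{proof}[Proof of Theorem \ref{thm:general}, part 2]
Put $\bar u(y)=\E[u(\omega;o,y)]$, so that $\bar u\in\ell^2(V)$ and $\bar u(o)=1$. We show that $\cE(\bar u)\le c\kappa_\lambda$. By \eqref{eq:dirichlet}, this contradicts the transience of $G$.

Let $u_n=u(\theta_n\omega;\cdot)$ and $\rho_n(x,y)=(|K_n(x)|+|K_n(y)|)^{3/2}$. For $e=\{y,y'\}$, define
\[
a_n(e)=\mathbf 1\{e\text{ active in }(n,n+1]\}\,\frac{\nabla_eu_n(o,\cdot)}{\rho_n(o,y)},\qquad b_n(y)=\frac{|u_{n+1}-u_n|(o,y)}{\rho_n(o,y)}.
\]
The laws of these variables do not depend on $n$. A cluster $C$ contains at most $D|C|$ edges, so the last assertion of Lemma \ref{lem:averaging} gives $\E\sum_ea_0(e)^2\le36D\,\cD_2(u)$. Moreover,
\[
u_1-u_0=U^{-1}(u-Qu)+(P^{(2)}u-u)+(P^{(1)}P^{(2)}u-P^{(2)}u).
\]
We bound the first term by \eqref{eq:energy}, and the other two, after division by $\rho_0$, by \eqref{eq:cluster} and its analogue for $P^{(1)}$. This yields
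\begin{equation}\label{eq:ab}
\E\sum_ea_0(e)^2+\E\sum_yb_0(y)^2\le c\kappa_\lambda.
\end{equation}

Let $W_e$ be the first $n\ge0$ such that $e$ is active in $(n,n+1]$. Comparing $u_0$ with $u_{W_e}$ at both ends of $e$,
\[
\nabla_eu_0(o,\cdot)\le\sum_{n\ge0}\mathbf 1\{W_e\ge n\}\Big(\rho_n(o,y)\big(a_n(e)+b_n(y)\big)+\rho_n(o,y')\,b_n(y')\Big).
\]
There are finitely many orbits of edges, so one exponent $q>2$ works for all of them. Fix $q'\in(2,q)$. By \textbf{(F)} and H\"older's inequality, uniformly in $e$ and $z$,
\[
\E\big[\mathbf 1\{W_e\ge n\}\rho_n(o,z)^2\big]^{1/2}\le c(1+n)^{-q'/2},
\]
which is summable in $n$. Taking expectations and using the Cauchy--Schwarz inequality,
\[
(\nabla_e\bar u)^2\le c\,\E\big[a_0(e)^2+b_0(y)^2+b_0(y')^2\big].
\]
Summing over $e$ and applying \eqref{eq:ab} gives $\cE(\bar u)\le c\kappa_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, part 3]
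Condition \textbf{(F)} is preserved when $\tau$ is decreased. So we may choose the unit of time in such a way that $T$ is an integer.

Let $f\in\ell^2(V)$, and consider the gaps that occur when $P_{0,T}$ is applied to $f$. Let $e=\{x,y\}$ be an edge of $G_{T,M}$. Each contact changes the value at an endpoint by half its gap, and $e$ itself has a contact. Hence $\nabla_ef$ is at most the sum of the gaps of all contacts at $x$ or $y$. There are at most $2M$ of these, and each contact is counted for at most $2D$ edges. Therefore
\begin{equation}\label{eq:good}
\sum_{e\in G_{T,M}}(\nabla_ef)^2\le8DM\big(\|f\|_2^2-\|P_{0,T}f\|_2^2\big).
\end{equation}
We apply this to $f=u(\omega;o,\cdot)$. The operator $Q^T$ applies $P_{0,T}$ to both vertex variables and then applies $U^T$. So \eqref{eq:dirichlet} and \eqref{eq:good} give
\[
\E\big[1/R(G_{T,M})\big]\le8DM\big(\|u\|^2-\|Q^Tu\|^2\big)=8DM\sum_{j=0}^{T-1}\cD(Q^ju).
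\]
The quadratic form $\cD$ satisfies $0\le\cD(F)\le\|F\|^2$. By \eqref{eq:energy},
\[
\cD(Q^ju)\le2\cD(u)+2\|Q^ju-u\|^2\le(4+8j^2)\kappa_\lambda.
\]
Letting $\lambda\uparrow1$ shows that $R(G_{T,M})=\infty$ almost surely. By invariance, $G_{T,M}$ almost surely has no transient component.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
We first check \textbf{(F)}. By local finiteness, the largest probability $\epsilon(\tau)$ that a given edge has a contact in $(0,\tau]$ tends to 0 with $\tau$. A cluster of $o$ with at least $k\ge2$ vertices contains a tree with $k$ vertices that includes $o$. There are at most $D^{2k}$ such trees. Each has at least $c_0k$ edges at mutual distance greater than $r$, where $c_0>0$ depends only on $D$ and $r$. So the cluster has at least $k$ vertices with probability at most $D^{2k}\epsilon(\tau)^{c_0k}$, and \textbf{(F)} holds for small $\tau$. The recurrent case now follows from part 1 of Theorem \ref{thm:general}.

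For the transient case we use two known results.
\begin{itemize}
\item (Liggett, Schonmann and Stacey \cite{LSS}.) Fix a graph of bounded degree, a range of dependence, and $p<1$. Every bond percolation with this range whose marginals are sufficiently close to 1 dominates Bernoulli percolation with parameter $p$.
\item (Hutchcroft \cite{Hut}; for $\Z^d$, Grimmett, Kesten and Zhang \cite{GKZ}.) On every transient transitive graph, Bernoulli percolation with parameter sufficiently close to 1 almost surely has a transient cluster.
\end{itemize}
The percolation $G_{T,M}$ is finitely dependent, with a range that does not depend on $T$ or $M$. Taking first $T$ and then $M$ large makes its marginals as close to 1 as we wish. By the two results and Rayleigh's monotonicity principle, $G_{T,M}$ then has a transient component almost surely. Part 3 of Theorem \ref{thm:general} gives \textbf{(B)}. \qed

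\section{Two examples}\label{sec:examples}
Both examples have only copying contacts.

\subsection{Consensus in dimension 3 and higher}
\begin{proof}[Proof of Theorem \ref{thm:examples}, part 1]
Let $(\mathcal P_k)_{k\ge0}$ be the nested partitions of $\Z^d$ into dyadic cubes of side $2^k$, shifted by a uniform $2$-adic vector. Their joint law is translation invariant. For an edge $e$, let $\ell(e)$ be the largest $k$ such that its endpoints lie in different cubes of $\mathcal P_k$; this is almost surely finite. Given the partitions, let the contacts of the edges be independent Poisson processes with rates $4^{-d\ell(e)}$. The rates are at most 1, so \textbf{(F)} holds, with moment bounds that are uniform over the partitions.

Let $\phi_k(x,y)$ be the indicator that $x$ and $y$ lie in the same cube of $\mathcal P_k$. Only the $2d\,2^{k(d-1)}$ edges leaving the cube of the origin contribute to $\beta(\phi_k)$. Given the partitions, each of them is active with probability at most $c4^{-dk}$. By the Cauchy--Schwarz inequality, $\beta(\phi_k)\le c\,2^{k(d-1)}2^{-dk}\to0$. Lemma \ref{lem:upper} and \eqref{eq:kappa} give \textbf{(A)}.
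\end{proof}

\subsection{Coexistence in dimension 2}
\begin{proof}[Proof of Theorem \ref{thm:examples}, part 2]
The probability that the origin lies in an infinite cluster of Bernoulli bond percolation on $\Z^2$ is a continuous function of the parameter \cite{Gri}. For $n\ge2$, choose $p_n$ for which it equals $1/n$. Choose $b_n\ge1$ such that, in percolation with parameter $p_n$,
\begin{itemize}
\item[(i)] the cluster of the origin is finite with diameter greater than $b_n$ with probability at most $n^{-2}$;
\item[(ii)] two given sites at distance at least $b_n$ both lie in infinite clusters with probability at most $2n^{-2}$.
\end{itemize}
The second choice is possible by mixing. Put $B_n=3(b_2+\dots+b_n)$.

We call $(-n-1,-n]$ \emph{epoch} $n$. For each epoch we sample an independent percolation with parameter $p_n$. Open edges have Poisson contacts at rate $r_n$ during the epoch, and closed edges have none. After time $-2$, all edges have Poisson contacts at rate 1. The edges are independent and identically distributed, and each is active in infinitely many epochs. The rates are bounded on bounded time intervals, so the process is well defined. The transition probabilities of a walk with constant symmetric rates on an infinite connected graph tend to 0 uniformly in the endpoint. We may therefore choose $r_n$ so large that
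\begin{itemize}
\item[(iii)] for all $x$ and $y$, the probability that $x$ lies in an infinite cluster and the lineage of $(x,-n)$ ends the epoch within distance $B_{n^3}+b_n$ of $y$ is at most $n^{-2}$.
\end{itemize}

Start two lineages at time $-n_0-1$ at distance at least $B_{n_0^3}$, and let $d_n$ be their distance at time $-n$. Call epoch $n$ \emph{quiet} if both lie in clusters of diameter at most $b_n$. Call it a \emph{jump} if it is not quiet and $d_{n+1}\ge B_{n^3}$; we also count $n_0$ as a jump. Condition on the previous epochs. By (i)--(iii), if $d_n\ge b_n$, then epoch $n$ is quiet or a jump except with probability $6n^{-2}$. In any case, it is quiet with probability at most $1-1/n$. So the epochs $n+1,\dots,n^3$ are all quiet with probability at most $n^{-2}$.

Hence, with probability at least $1-7\sum_{n\ge n_0}n^{-2}$, both of the following hold: every epoch $n>n_0$ with $d_n\ge b_n$ is quiet or a jump, and for no $n\ge n_0$ are the epochs $n+1,\dots,n^3$ all quiet. On this event we show by induction that $d_k\ge b_k$ for all $k>n_0$. Let $n$ be the last jump before $k$. The epochs $n+1,\dots,k-1$ are quiet, so $k\le n^3$ and
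\[
d_k\ge B_{n^3}-2(b_{n+1}+\dots+b_{k-1})\ge b_k.
\]
For large $n_0$, the two lineages thus fail to coalesce with positive probability.

The set of schedules in which some two lineages fail to coalesce with positive probability is translation invariant. Since the edges are independent, it has probability one. Fix such a schedule and start the process at time $s$ from independent fair opinions. By \eqref{eq:duality}, $\widehat\mu_t(S)=\bE_{S,t}[2^{-|S_s|}]$, which converges as $s\to-\infty$. The limit is an equilibrium in which two sites disagree with half the probability that their lineages never coalesce. It is therefore not a mixture of the consensus states.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ast} J. Astoquillca. On the stationary measures of two variants of the voter model. \emph{J. Theoret. Probab.} 39 (2026), article 34. arXiv:2409.16064.
\bibitem{AM} J. Astoquillca and C. Martinez-Arevalo. Collisions of random walks in unimodular random graphs: applications to the random geometric graph and long-range percolation. arXiv:2607.04002.
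\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015).
\bibitem{BR} M. Biskup and P.-F. Rodriguez. Limit theory for random walks in degenerate time-dependent random environments. \emph{J. Funct. Anal.} 274 (2018).
\bibitem{CP} W. Chu and M. A. Porter. Non-Markovian models of opinion dynamics on temporal networks. arXiv:2208.12787.
\bibitem{CS} P. Clifford and A. Sudbury. A model for spatial conflict. \emph{Biometrika} 60 (1973).
\bibitem{GL} A. Gaudilli\`ere and C. Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem{Gri} G. Grimmett. \emph{Percolation}. Second edition, Springer, 1999.
\bibitem{GKZ} G. Grimmett, H. Kesten and Y. Zhang. Random walk on the infinite cluster of the percolation model. \emph{Probab. Theory Related Fields} 96 (1993).
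\bibitem{HH} N. Halberstam and T. Hutchcroft. Collisions of random walks in dynamic random environments. \emph{Electron. J. Probab.} 27 (2022). arXiv:2009.13951.
\bibitem{HL} R. Holley and T. M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. \emph{Ann. Probab.} 3 (1975).
\bibitem{Hut} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28 (2023). arXiv:2207.05226.
\bibitem{HP} T. Hutchcroft and Y. Peres. Collisions of random walks in reversible random graphs. \emph{Electron. Commun. Probab.} 20 (2015). arXiv:1505.02484.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983).
\bibitem{KKM} B. Kirchheim, E. Kopeck\'a and S. M\"uller. Do projections stay close together? \emph{J. Math. Anal. Appl.} 350 (2009).
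\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{PP} R. Pemantle and Y. Peres. On which graphs are all random walks in random environments transient? In \emph{Random Discrete Structures}, Springer, 1996.
\bibitem{TM} T. Takaguchi and N. Masuda. Voter model with non-Poissonian interevent intervals. \emph{Phys. Rev. E} 84 (2011), 036115.
\end{thebibliography}
\end{document}
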